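# A short proof of the central limit theorem for rough volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chong, Hoffmann, Liu, Rosenbaum and Szymanski proved a joint functional stable central limit theorem for realized autocovariances of spot variance estimators under rough volatility. We give a short proof of the full theorem, under weaker assumptions. Up to drifts and boundary terms, the statistic is one quadratic form in a two-dimensional continuous martingale. Itô's product formula splits this form into the limit, the bias and a double stochastic integral. A supplement deduces the limit theorem for their estimator of the Hurst index. It also shows that a regularity condition used tacitly in that deduction cannot be dropped.

## 1. Introduction

**Known results.** Central limit theorems for volatility-of-volatility estimators are due to Vetter [9] when volatility is a semimartingale. For directly observed fractional processes, see Barndorff-Nielsen, Corcuera and Podolskij [1]. The theorem for latent rough volatility is due to Chong, Hoffmann, Liu, Rosenbaum and Szymanski [3, Theorem 2.2]. Its proof occupies Section 5 and Appendices A–C of [3].

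I know of no other proof of that theorem. Chong and Todorov [4] allow jumps and noise, but their central limit theorem concerns semimartingale volatility. Chen, Cheng, Wang and Xiong [2] treat a different statistic, the leverage estimator.

**What is new.** Sections 3–5 prove [3, Theorem 2.2] in full: all $H\in(0,\frac12]$, all its windows and lags, joint functional stable convergence, the same bias and the same constants. The continuity and Hölder conditions [3, (2.4), (2.5)] on the drift coefficients are not needed. Four changes shorten the argument.

1. The original proof approximates a signal term, a noise term and two cross terms separately. Here signal and noise are the coordinates of one martingale, and one computation gives all variances and covariances.
2. All drifts are removed together, because a weakly null sequence is asymptotically orthogonal to a strongly convergent one. The case $H=\frac12$ needs no separate argument.
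3. The multiscale recursion in the proof of [3, Lemma 5.7] is replaced by Fubini's theorem and an integration by parts.
4. The covariance is obtained as one spectral integral, of the type of Bartlett's formula.

Apart from textbook analysis and stochastic calculus, the only outside result used is Jacod's stable martingale limit theorem, whose discrete version is used in [3]. From [3] I keep the Itô expansion of squared returns and the observation that a certain periodic weight has exactly the right mean. No lemma of [3] is used.

Section 6 is not needed for this proof. It treats the estimator of $H$ in [3, Theorem 3.3].

## 2. The theorem

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfy the usual conditions and carry a two-dimensional Brownian motion $\mathbf W=(W,\hat W)$. A *coefficient* is a progressively measurable, locally bounded process. For $\alpha\in(0,\frac12]$ put
$$
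C_\alpha=\sqrt{\sin(\pi\alpha)\Gamma(2\alpha+1)},\qquad
g_\alpha(t)=\frac{C_\alpha t_+^{\alpha-1/2}}{\Gamma(\alpha+\frac12)},\qquad
G_\alpha(t)=\int_0^tg_\alpha .
$$
A *kernel of index $\alpha$* is a function $g_\alpha+g_0$ with $g_0\in C^1[0,\infty)$ and $g_0(0)=0$. Note that $g_{1/2}=1$ on $(0,\infty)$.

**Assumption A.** There are coefficients $b,\sigma,a,\tilde\eta,\eta,\hat\eta$ such that the log-price is
$$
x_t=x_0+\int_0^tb_s\,ds+y_t,\qquad y_t=\int_0^t\sigma_s\,dW_s,
$$
and $c=\sigma^2$ satisfies
$$
c_t=c_0+\int_0^ta_s\,ds+\int_0^t\tilde g(t-s)\tilde\eta_s\,ds+\int_0^tg(t-s)(\eta_s\,dW_s+\hat\eta_s\,d\hat W_s).
$$
Here $g=g_H+g_0$ and $\tilde g=g_{\tilde H}+\tilde g_0$ are kernels with $0<H\le\tilde H\le\frac12$. The process $v=\eta^2+\hat\eta^2$ equals $v_0$ plus a finite sum of terms
$$
\int_0^t\bar g(t-s)\zeta_s\,ds\qquad\text{or}\qquad\int_0^t\bar g(t-s)\zeta_s\,dB_s. \tag{1}
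$$
Each term has its own kernel $\bar g$ of any index, coefficient $\zeta$ and $(\mathcal F_t)$-Brownian motion $B$.

Assumption CLT of [3] implies Assumption A. Indeed, there $c$, $\eta^2$ and $\hat\eta^2$ are sums of terms (1), taken in their continuous versions, so $\sigma,\eta,\hat\eta$ are locally bounded.

**The statistic.** Let $\delta=\delta_n\to0$; we usually suppress $n$. Grid points are the elements of $\delta\mathbb Z$, and $\underline s=\delta\lfloor s/\delta\rfloor$. Write $\{z\}$ for the fractional part, and
$$\Delta f(z)=f(z+1)-f(z),\qquad \nabla_\theta f(z)=f(z+\tfrac\theta2)-f(z-\tfrac\theta2).$$
For a window $k\in\mathbb N$ and an integer lag $\ell\ge2$, put $h=k\delta$ and, with $u$ running over grid points,
$$
\hat c_u=\frac1h\sum_{m=1}^k(x_{u+m\delta}-x_{u+(m-1)\delta})^2,\qquad
Y_u=\frac{\hat c_{u+h}-\hat c_u}{h^H},\qquad
\tilde V^{\ell,k}_t=\delta\!\!\sum_{0\le u\le t-(\ell+2)h}\!\!Y_uY_{u+\ell h}.
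$$
The limit and the bias are
$$
V^\ell_t=\Phi^H_\ell\int_0^tv_s\,ds,\qquad \Phi^H_\ell=\frac{\nabla_1^4|\ell|^{2H+2}}{2(2H+1)(2H+2)},
$$
$$
\mathcal A^{\ell,k}_t=-2h^{-1/2-H}\int_0^tP_{\ell,k}(\{s/\delta\})\,(y_s-y_{\underline s})(\sigma_s\eta_s-\sigma_{\underline s}\eta_{\underline s})\,ds,
$$
where $P_{\ell,k}(z)=k^{-1}\sum_{m=0}^{k-1}\Delta^3G_H(\ell-1-\frac{m+z}k)$.

**Theorem 1.** *Grant Assumption A. Let $\kappa\in[\frac{2H}{2H+1},\frac12]$, $\varepsilon=\delta^{1-\kappa}$ and $\iota=\mathbf 1\{\kappa=\frac{2H}{2H+1}\}$. Take finitely many pairs $(\ell,k)$ with $\ell\ge2$ and deterministic $k\sim\theta\delta^{-\kappa}$, where $\theta>0$ depends on the pair. Then the processes*
$$Z^{n,\ell,k}=\varepsilon^{-1/2}\big(\tilde V^{\ell,k}-V^\ell-\mathcal A^{\ell,k}\big)$$
*converge jointly and stably in law, for the local uniform topology, to continuous processes $Z^{\ell,\theta}$ on a very good filtered extension. Given $\mathcal F$, the limit is centered Gaussian with independent increments, and*
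$$
\mathbb E[Z^{\ell,\theta}_tZ^{\ell',\theta'}_t\mid\mathcal F]=\int_0^t\big(\gamma_1c_s^4+\gamma_2v_s^2+\gamma_3c_s^2v_s\big)\,ds .
$$
*With $\Theta(p)=(\theta\theta')^{-2H-2}\sum_\pm(\nabla_\theta^4\nabla_{\theta'}^4|\cdot|^p)(\ell\theta\pm\ell'\theta')$, the constants are*
$$
\gamma_1=\frac{\iota\,\Theta(3)}3,\qquad
\gamma_2=\frac{\Gamma(2H+1)^2\,(1-1/\cos 2\pi H)}{4\Gamma(4H+6)}\,\Theta(4H+5),
$$
$$
\gamma_3=-\frac{2\iota\,\Theta(2H+4)}{(2H+1)(2H+2)(2H+3)(2H+4)}.
$$
*At $H=\frac14$, $\gamma_2$ is understood by continuity and equals $\Theta'(6)/5760$.*

These are the constants of [3]. The "$+$" term of $\Theta(3)$, absent there, is zero: all its nodes lie in $[0,\infty)$, where $|z|^3$ is a cubic polynomial.

## 3. Tools

**Localization.** Fix $T$. Choose a stopping time $\tau$, with $\mathbb P(\tau>T)$ close to $1$, before which all coefficients are bounded by a constant. Multiply them by the indicator of $[0,\tau)\cap[0,T]$. On $\{\tau>T\}$ nothing changes up to time $T$. So we may assume that all coefficients are bounded and vanish outside $[0,T]$.

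The equations for $c$ and $v$ now hold on $\{\tau>T\}$. They are used only to obtain identities (5) and (10) on that event, and we estimate the right-hand sides of those identities.

**Notation.** Write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm. Constants in $\lesssim$ do not depend on $n$ or on time. A family of processes $\xi=\xi^n$ is *tame* if $\sup_{n,s}\|\xi_s\|_p<\infty$ for every $p<\infty$.

For tame families, $\xi\approx\xi'$ means that $\xi-\xi'\to0$ in measure on $[0,T]\times\Omega$. Equivalently, the convergence holds in every $L^p(ds\otimes\mathbb P)$ with $p<\infty$. This relation respects sums and products.

For deterministic $\phi$ and tame progressive $\xi$, the Burkholder–Davis–Gundy and Minkowski inequalities give
$$\Big\|\int\phi(s)\xi_s\,dB_s\Big\|_p\lesssim\|\phi\|_{L^2}. \tag{2}$$

**Lemma 2 (freezing).** *Let $h\to0$, let $\xi$ be tame, and let $\zeta$ be a fixed tame process vanishing outside $[0,T]$.*

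*(a) For $\phi\in L^1(\mathbb R)$,*
$$\int\phi(w)(\zeta\xi)_{s-hw}\,dw\approx\zeta_s\int\phi(w)\xi_{s-hw}\,dw .$$

*(b) Let $\zeta,\xi$ be progressive and $\zeta$ bounded. Let $|\phi|\lesssim\mathbf 1_{[0,A]}$, where $\phi$ may depend on $n$ and $s$. Then*
$$h^{-1/2}\int\phi(\tfrac{s-r}h)\zeta_r\xi_r\,dB_r\approx\zeta_s\,h^{-1/2}\int\phi(\tfrac{s-r}h)\xi_r\,dB_r .$$

*Proof.* Put $\varpi(z)^2=\mathbb E\int|\zeta_{s-z}-\zeta_s|^2ds$. This is bounded, and tends to $0$ with $z$ by continuity of translations in $L^2$. The error in (a) has $L^1(ds\otimes\mathbb P)$ norm $\lesssim\int|\phi(w)|\varpi(hw)\,dw\to0$.

In (b), replace both $\zeta_r$ and $\zeta_s$ by $\zeta_{s-Ah}$. The two sides then agree. By Itô's isometry and Cauchy–Schwarz, the errors have squared $L^2(ds\otimes\mathbb P)$ norm $\lesssim\sup_{|z|\le Ah}\varpi(z)\to0$. ∎

**Lemma 3 (averaging).** *Let $\xi$ be tame, with $\mathbb E[\xi_s\xi_{s'}]\to0$ for all $s\ne s'$. Then for every fixed $\zeta\in L^2([0,T]\times\Omega)$,*
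$$\mathbb E\sup_{t\le T}\Big|\int_0^t\xi_s\zeta_s\,ds\Big|\to0 .$$

*Proof.* By dominated convergence, $\int_0^t\xi_s\,ds\to0$ in $L^2$ for each $t$. Since $|\int_t^{t'}\xi|\le|t'-t|^{1/2}\|\xi\|_{L^2[0,T]}$, the supremum over $t$ also tends to $0$ in $L^2$. This proves the claim when $\zeta$ is an $L^2$ random variable times the indicator of an interval. Such processes span a dense subspace, and Cauchy–Schwarz gives the general case. ∎

We also use the following standard result.

**Jacod's theorem** ([6]; [7, Theorem IX.7.3]). *Let $L^n$ be square-integrable vector martingales that are stochastic integrals with respect to $\mathbf W$. Suppose that, in probability for each $t$, $\langle L^n,\mathbf W\rangle_t\to0$ and $\langle L^n\rangle_t\to\int_0^t\Sigma_s\,ds$, with $\Sigma$ progressive. Then $L^n$ converges stably, locally uniformly, to a continuous process on a very good filtered extension. Given $\mathcal F$, the limit is centered Gaussian with independent increments and covariance $\int_0^t\Sigma_s\,ds$.*

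The usual further condition on martingales orthogonal to $\mathbf W$ is automatic for such integrals.

## 4. A limit theorem for double integrals

Define the signal and noise martingales
$$
X^1_t=\int_0^t(\eta_s\,dW_s+\hat\eta_s\,d\hat W_s),\qquad X^2_t=2\delta^{-1/2}\int_0^t(y_s-y_{\underline s})\sigma_s\,dW_s .
$$
Write $dX^i=\lambda^i\cdot d\mathbf W$; the integrands $\lambda^i$ are tame. Put $\Lambda^1=v$ and $\Lambda^2=2c^2$. For $K\in L^2((0,\infty);\mathbb R^{2\times2})$ let
$$
L^n(K)_t=\varepsilon^{-1/2}\sum_{i,j=1}^2\int_0^t\!\int_0^sK_{ij}\big(\tfrac{s-r}\varepsilon\big)\,dX^j_r\,dX^i_s=:\int_0^t\psi_s\cdot d\mathbf W_s .
$$
By (2), Hölder's inequality and Doob's inequality,
$$\sup_s\|\psi_s\|_p+\Big\|\sup_{t\le T}|L^n(K)_t|\Big\|_2\lesssim\|K\|_{L^2}. \tag{3}$$
If $K$ also depends on $s$, the same holds with $\sup_s\|K(s,\cdot)\|_{L^2}$ on the right.

**Proposition 4.** *For any $K,K'$ and $t$, in probability,*
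$$
\langle L^n(K),\mathbf W\rangle_t\to0,\qquad
\langle L^n(K),L^n(K')\rangle_t\to\sum_{i,j}\int_0^\infty K_{ij}K'_{ij}\,dw\int_0^t\Lambda^i_s\Lambda^j_s\,ds. \tag{4}
$$
*Hence Jacod's theorem applies to any finite family of the $L^n(K)$.*

*Proof.* By (3) and density, we may take $K,K'$ bounded and supported in $[1/A,A]$ for some $A$. Set
$$
\zeta^1=(\eta,\hat\eta),\qquad\zeta^2=(\sqrt2\,c,0),\qquad\beta^1_s=1,\qquad\beta^2_s=\sqrt{2/\delta}\,(W_s-W_{\underline s}).
$$
Lemma 2(b) at scale $\delta$, with $\phi=\mathbf 1_{[0,\{s/\delta\}]}$, gives $\lambda^i\approx\beta^i\zeta^i$. By Itô's isometry and Fubini's theorem, we may make this replacement in the inner integral too. Lemma 2(b) at scale $\varepsilon$ then gives
$$
\psi_s\approx\sum_{i,j}(\zeta^j_s\cdot J^{ij}_s)\,\zeta^i_s,\qquad
J^{ij}_s=\beta^i_s\,\varepsilon^{-1/2}\int_0^sK_{ij}\big(\tfrac{s-r}\varepsilon\big)\beta^j_r\,d\mathbf W_r .
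$$
Define $\psi'$ and $J'$ likewise from $K'$.

The tame vectors $J_s,J'_s$ depend only on the increments of $\mathbf W$ on $[s-A\varepsilon,s]$. So their values at two distinct times are independent for large $n$. By Lemma 3, in $\int_0^t\psi\,ds$ and $\int_0^t\psi\cdot\psi'\,ds$ we may replace the entries of $J$, and their products with those of $J'$, by their expectations.

Once $\delta<\varepsilon/A$, the stochastic integral in $J^{ij}_s$ is $\mathcal F_{\underline s}$-measurable, hence independent of $\beta_s$. Also
$$\mathbb E[\beta^i_s\beta^{i'}_s]=\mathbf 1_{i=i'}\,\mu_i(s/\delta),\qquad\mu_1=1,\quad\mu_2(z)=2\{z\}.$$
Therefore $\mathbb EJ^{ij}_s=0$ and, for $s>A\varepsilon$,
$$
\mathbb E\big[J^{ij}_s(J'^{\,i'j'}_s)^{\top}\big]=\mathbf 1_{i=i',\,j=j'}\;\mu_i(\tfrac s\delta)\int_0^\infty (K_{ij}K'_{ij})(w)\,\mu_j\big(\tfrac{s-\varepsilon w}\delta\big)\,dw\;\mathrm{Id}.
$$
Each $\mu_i$ is bounded and periodic with mean $1$. As its frequency grows, it converges to $1$ against any integrable function (check this on intervals and use density). Since $\varepsilon/\delta\to\infty$, this removes $\mu_j$ from the $w$-integral. It then removes $\mu_i$ from the $s$-integral. Finally $|\zeta^i|^2=\Lambda^i$, which gives (4). ∎

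## 5. Proof of Theorem 1

Fix one pair $(\ell,k)$. We show that $Z^{n,\ell,k}$ is uniformly close to some $L^n(K)$. We have $h\sim\theta\varepsilon$ and
$$\rho:=\delta^{1/2}h^{-1/2-H}\to\iota\,\theta^{-1/2-H}.$$

Call a term *negligible* if it is $o_{\mathbb P}(\varepsilon^{1/2})$ uniformly over grid times $t\le T$. A term whose $L^p$ norms are $O(h+\delta^{1/2})$, for every $p$, is negligible. Indeed, $(h+\delta^{1/2})/\varepsilon^{1/2}$ is bounded by a positive power of $\delta$, while the maximum over the grid costs only a factor $O(\delta^{-1/p})$.

### Step 1. One moving average

Put
$$\chi=\mathbf 1_{(-2,-1]}-\mathbf 1_{(-1,0]},\qquad f_\alpha=\Delta^2G_\alpha,\qquad F=(F_1,F_2)=(f_H,\rho\chi).$$
These functions vanish on $(-\infty,-2]$ and have bounded variation. Also $f_\alpha(w)=O(w^{\alpha-3/2})$ as $w\to\infty$, and $f_{1/2}$ has compact support. So every $f_\alpha$ is integrable, and
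$$|F(w)|\lesssim(1+|w|)^{-\nu}\quad\text{for some }\nu>1.$$

Let $\xi_s$ be $\delta^{-1/2}$ times the increment of $x+y$ over the grid cell containing $s$. Write $(\text{increment of }x)^2-(\text{increment of }y)^2$ as a product, and apply Itô's formula to the second square. The squared return over a cell is then the integral, over that cell, of
$$c_s\,ds+\delta^{1/2}\,dX^2_s+\delta^{1/2}b_s\xi_s\,ds.$$
Hence $Y_u$ is the integral of $h^{-1-H}\chi(\frac{u-s}h)$ against this expression.

By Fubini's theorem, we may remove $g_0$ and $\tilde g_0$ from the equation for $c$ if we replace $a$ on $[0,T]$ by the tame process
$$\bar a_s=a_s+\int_0^sg_0'(s-r)\,dX^1_r+\int_0^s\tilde g_0'(s-r)\tilde\eta_r\,dr.$$
Set $\bar a=0$ elsewhere. Now $\int\chi=0$ and $\int\chi(\frac{u-s}h)g_\alpha(s-r)\,ds=h^{\alpha+1/2}f_\alpha(\frac{u-r}h)$. Another use of Fubini's theorem gives, for $0\le u\le T-2h$,
$$Y_u=S_u+h^{1/2}D_u. \tag{5}$$
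Here $S_u=S_u(\infty)$ and, with $(\phi\star\zeta)_u=\int\phi(w)\zeta_{u-hw}\,dw$,
$$
S_u(t)=h^{-1/2}\sum_{i=1}^2\int_0^tF_i\big(\tfrac{u-s}h\big)\,dX^i_s,
$$
$$
D_u=h^{1/2-H}(f_{1/2}\star\bar a)_u+h^{\tilde H-H}(f_{\tilde H}\star\tilde\eta)_u+\rho\,(\chi\star b\xi)_u .
$$
Both $S$ and $D$ are tame.

### Step 2. The drifts are negligible

Let $m\in\{0,\ell\}$. For any tame $\zeta$,
$$(\phi\star\zeta)_{\underline s+mh}=\int\phi\big(w+m-\tfrac{s-\underline s}h\big)\zeta_{s-hw}\,dw .$$
The shift $(s-\underline s)/h\le1/k$ changes $\phi$ by $o(1)$ in $L^1$. So Lemma 2(a) applies to each term of $D_{\underline s+mh}$.

The first two convolutions are $\approx\bar a_s\int f_{1/2}$ and $\approx\tilde\eta_s\int f_{\tilde H}$, and their prefactors converge. The third is $\approx b_s(\chi\star\xi)_{\underline s+mh}$. At a grid point, $\chi\star\xi$ telescopes to $\delta^{1/2}/h$ times a second difference of $x+y$ with step $h$. This is $O(k^{-1/2})$ in $L^2$. Thus
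$$D_{\underline s+mh}\approx D^\infty_s$$
for a tame process $D^\infty$ that does not depend on $n$.

On the other hand, Itô's isometry gives, for $s\neq s'$,
$$|\mathbb E[S_{\underline s}S_{\underline{s'}}]|\lesssim\int|F(w)|\,\big|F\big(w+\tfrac{\underline{s'}-\underline s}h\big)\big|\,dw\to0.$$
The same holds for $S_{\underline s+\ell h}$. Writing grid sums as integrals and using Lemma 3, we get
$$\delta\sum_{0\le u\le t-(\ell+2)h}(S_uD_{u+\ell h}+D_uS_{u+\ell h})=o_{\mathbb P}(1)$$
uniformly in $t\le T$. In $\tilde V^{\ell,k}$ this sum carries a factor $h^{1/2}$, and the products of two $D$'s carry a factor $h$. So replacing $Y$ by $S$ in $\tilde V^{\ell,k}$ costs a negligible term.

### Step 3. Completing the sum

Let
$$Q_t=\delta\sum_{u\in\delta\mathbb Z}S_u(t)\,S_{u+\ell h}(t).$$
We have $S_u(t)=0$ for $u\le-2h$, and $S_u(t)=S_u$ for $u\le t-2h$. So $Q_t$ consists of the sum left by Step 2, plus the terms with $-2h<u<0$ or $u>t-(\ell+2)h$. By (2),
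$$\|S_u(t)S_{u+\ell h}(t)\|_p\lesssim\int_{(u-t)/h}^\infty|F|^2\lesssim\Big(1+\frac{(u-t)_+}h\Big)^{1-2\nu}.$$
Since $2\nu-1>1$, the added terms total $O(h)$ in every $L^p$. Hence $\tilde V^{\ell,k}-Q$ is negligible.

### Step 4. Itô's formula

Define
$$
R^n_{ij}(s,z)=\frac1k\sum_{u\in\delta\mathbb Z}F_i\big(\tfrac{u-s}h\big)F_j\big(\tfrac{u-s}h+z\big),\qquad
R_{ij}(z)=\int F_i(w)F_j(w+z)\,dw,
$$
with $\rho$ replaced by its limit in $R_{ij}$. The function $R_{ij}$ is continuous. The first expression is a Riemann sum of mesh $1/k$ for a function whose total variation is bounded uniformly in $z$. Also, one of $|w|$ and $|w+z|$ is at least $|z|/2$. These two facts give
$$\sup_{s,z}|R^n_{ij}(s,z)-R_{ij}(z)|\to0,\qquad|R^n_{ij}(s,z)|\lesssim(1+|z|)^{-\nu}. \tag{6}$$

Apply Itô's product formula to each term of $Q$, and sum. This is allowed because the partial sums of the kernels converge boundedly. After shifting $u$ by $\ell h$ in one of the two martingale sums, we obtain
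$$
Q_t=\sum_{i,j}\int_0^tR^n_{ij}(s,\ell)\,d\langle X^i,X^j\rangle_s+\sum_{i,j}\int_0^t\!\int_0^s\sum_\pm R^n_{ij}\big(s,\tfrac{s-r}h\pm\ell\big)\,dX^j_r\,dX^i_s. \tag{7}
$$
By (6), the function $w\mapsto\sum_\pm R^n_{ij}(s,\varepsilon w/h\pm\ell)$ converges in $L^2$, uniformly in $s$, to
$$K_{ij}(w)=R_{ij}(w/\theta+\ell)+R_{ij}(w/\theta-\ell). \tag{8}$$
By (3), the double integral in (7) is $\varepsilon^{1/2}L^n(K)_t$ plus a negligible term.

### Step 5. The bracket terms

*Terms with $j=2$.* These vanish, because $F_2(w+\ell)\ne0$ forces $w\le-\ell\le-2$, where $F=0$.

*The term $(i,j)=(2,1)$.* The definitions give
$$R^n_{21}(s,\ell)=-\rho\,P_{\ell,k}(\{s/\delta\}),\qquad d\langle X^2,X^1\rangle_s=2\delta^{-1/2}(y_s-y_{\underline s})\sigma_s\eta_s\,ds.$$
So this term equals
$$\mathcal A^{\ell,k}_t-2\rho\int_0^tP_{\ell,k}(\{s/\delta\})\,\delta^{-1/2}(y_s-y_{\underline s})\,\sigma_{\underline s}\eta_{\underline s}\,ds .$$
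The cells contribute martingale differences of $L^2$ norm $O(\delta)$ to the last integral. By Doob's inequality, its maximum over the grid is $O_{\mathbb P}(\delta^{1/2})$, which is negligible.

*The term $(i,j)=(1,1)$.* This is $\int_0^tR^n_{11}(s,\ell)v_s\,ds$. The weight is $\delta$-periodic in $s$. Averaging a Riemann sum over all its shifts gives the integral, so the mean of the weight is exactly $R_{11}(\ell)$. Thus $\Pi(s)=R^n_{11}(s,\ell)-R_{11}(\ell)$ is bounded and has an $O(\delta)$ primitive. For a kernel $\bar g$ of index $\alpha$ and $0\le r\le t\le T$, it follows that
$$\Big|\int_r^t\Pi(s)\,\bar g(s-r)\,ds\Big|\lesssim\int_0^\delta|\bar g|+\delta\sup_{[\delta,T]}|\bar g|+\delta\int_\delta^T|\bar g'|\lesssim\delta^{\alpha+1/2}. \tag{9}$$
Here we bounded the part $s\le r+\delta$ directly and integrated the rest by parts.

By (1) and Fubini's theorem,
$$\int_0^t\Pi(s)v_s\,ds=v_0\int_0^t\Pi+\sum\int_0^t\Big(\int_r^t\Pi(s)\bar g(s-r)\,ds\Big)\zeta_r\,(dr\text{ or }dB_r). \tag{10}$$
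By (2) and (9), this is $O(\delta^{1/2})$ in every $L^p$, hence negligible. Step 6 shows that $R_{11}(\ell)=\Phi^H_\ell$. So the $(1,1)$ term is $V^\ell_t$ up to a negligible error.

We have proved that $Z^{n,\ell,k}-L^n(K)\to0$ in probability, uniformly on the grid. Within a cell, $\tilde V^{\ell,k}$ is constant, $V^\ell$ moves by $O(\delta)$, and $\mathcal A^{\ell,k}$ moves by $O(\delta^{1/2}\sup|y|)$. By Proposition 4, $L^n(K)$ is tight in $C[0,T]$. Therefore
$$\sup_{t\le T}\big|Z^{n,\ell,k}_t-L^n(K)_t\big|\xrightarrow{\ \mathbb P\ }0. \tag{11}$$
Proposition 4 now gives the joint functional stable convergence, with covariance (4).

### Step 6. The constants

For $\operatorname{Re}z>0$, the Laplace transforms $\int_{\mathbb R} e^{-zw}(\cdot)\,dw$ of $f_H$ and $\chi$ are $C_H(e^z-1)^2z^{-H-3/2}$ and $(e^z-1)^2z^{-1}$. Both functions are integrable and supported in $[-2,\infty)$, so letting $z\to\mathrm i\omega$ gives their Fourier transforms. Since $\hat R_{ij}=\overline{\hat F_i}\hat F_j$, (8) gives $\hat K_{ij}=\Upsilon\,\overline{d_i}\,d_j$, where
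$$
\Upsilon(\omega)=2\theta^{-2H-2}\big(2\sin\tfrac{\theta\omega}2\big)^4\cos(\ell\theta\omega),\qquad d_1=C_H(\mathrm i\omega)^{-H-3/2},\qquad d_2=\iota\,(\mathrm i\omega)^{-1}.
$$
Because $K_{ij}(-w)=K_{ji}(w)$, we may replace $\int_0^\infty$ by $\frac12\int_{\mathbb R}$ in the sum (4). Let $\Upsilon'$ correspond to $(\ell',\theta')$. By Plancherel's theorem the covariance is
$$
\frac1{4\pi}\int_0^t\!\int_{\mathbb R}\Upsilon(\omega)\Upsilon'(\omega)\Big(\frac{C_H^2\,v_s}{|\omega|^{2H+3}}+\frac{2\iota\,c_s^2}{\omega^2}\Big)^2d\omega\,ds. \tag{12}
$$

To evaluate it, start from the classical integral
$$\int_{\mathbb R}\frac{\cos z\omega-1}{|\omega|^{1+p}}\,d\omega=-\frac{\pi|z|^p}{\Gamma(p+1)\sin(\pi p/2)},\qquad0<p<2.$$
Apply $\nabla^4_1$, or $\nabla^4_\theta\nabla^4_{\theta'}$, in $z$. Each $\nabla_\theta^4$ kills the constant and multiplies $\cos z\omega$ by $(2\sin\frac{\theta\omega}2)^4$. The resulting integral is analytic in $0<\operatorname{Re}p<4$, respectively $0<\operatorname{Re}p<8$. The identity extends to these strips, with removable singularities on the right.

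The first case, with $p=2H+2$, gives
$$R_{11}(\ell)=\frac{C_H^2}{2\pi}\int\frac{(2\sin\frac\omega2)^4\cos\ell\omega}{|\omega|^{2H+3}}\,d\omega=\frac{C_H^2\,\nabla_1^4|\ell|^{2H+2}}{2\Gamma(2H+3)\sin\pi H}=\Phi^H_\ell .$$
The second, with the product formula for cosines, gives
$$I(p):=\frac1{4\pi}\int\frac{\Upsilon\Upsilon'}{|\omega|^{1+p}}\,d\omega=-\frac{\Theta(p)}{2\Gamma(p+1)\sin(\pi p/2)} .$$
Expanding the square in (12) yields
$$\gamma_1=4\iota I(3),\qquad\gamma_2=C_H^4I(4H+5),\qquad\gamma_3=4\iota C_H^2I(2H+4).$$
These are the stated values; for $\gamma_2$ use $2\sin^2\pi H=1-\cos2\pi H$. At $H=\frac14$ we have $C_H^4=\pi/8$ and, by l'Hôpital's rule, $I(6)=\Theta'(6)/(720\pi)$. Theorem 1 is proved. ∎

## 6. Supplement: the estimator of $H$

Theorem 3.3 of [3] applies the central limit theorem to an estimator of $H$. It relies on the assertion, made in the proof of [3, Lemma B.3], that $\sigma\eta$ has increments of order $\delta^H$. We use this in the form
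$$\int_0^t(\sigma_s\eta_s-\sigma_{\underline s}\eta_{\underline s})^2ds=O_{\mathbb P}(\delta^{2H}). \tag{R}$$
Condition (R) holds in the rough Heston model, where $\sigma\eta$ is a multiple of $c$. It does not follow from Assumption CLT. We prove the estimator theorem under (R), and then show that it can fail without (R). Theorem 1 needs no such condition.

### 6.1 The limit theorem

Fix $t$ with $\int_0^tv_s\,ds>0$ a.s., and let $H<\frac12$. Fix $\ell_1,\ell_2\ge3$ such that $\varphi(H)=\Phi^H_{\ell_1}/\Phi^H_{\ell_2}$ is a diffeomorphism on $(0,\frac12)$. For $\ell\ge3$,
$$\nabla_1^4|\ell|^p=p(p-1)(p-2)(p-3)\,\mathbb E(\ell+\mathsf S)^{p-4}, \tag{13}$$
where $\mathsf S$ is a sum of four independent uniform variables on $[-\frac12,\frac12]$. In particular $V^\ell_t\ne0$.

For $j\ge1$ choose a nonzero vector $(w_1,\dots,w_j)$ with $\sum_mw_mm^{-p}=0$ for $p=0,\dots,j-2$. Up to a factor, these are the weights of the divided difference at the nodes $1/m$. No derivative of $z^{-1/2-H}$ vanishes on $(0,\infty)$, so $\sum_mw_mm^{1/2+H}\ne0$. With the observable statistic $\hat V^{\ell,k}=(k\delta)^{2H}\tilde V_t^{\ell,k}$, define
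$$\mathsf H(j,k,z)=\varphi^{-1}\left(\frac{\sum_{m\le j}w_mm^{1/2-z}\,\hat V^{\ell_1,mk}}{\sum_{m\le j}w_mm^{1/2-z}\,\hat V^{\ell_2,mk}}\right),$$
with any value in $(0,\frac12)$ when this is undefined. Put
$$\kappa(z)=\frac{2z}{2z+1},\qquad\mu(z)=\frac12-z+\frac1{4z},\qquad H_j=\mu^{-1}(j),\qquad\kappa_j=\kappa(H_j),\qquad M=\lfloor\mu(H)\rfloor+1.$$

The pilot estimators of [3] are
$$\bar H_0=\mathsf H(1,\lfloor\delta^{-1/2}\rfloor,0),\qquad\bar H_j=\mathsf H(j,\lfloor\delta^{-\kappa_j}\rfloor,\bar H_{j-1}),\qquad \bar H=\bar H_{\hat M-1},$$
where $\hat M=\lfloor\mu(\bar H_0)+\delta^{1/4}\log\delta^{-1}\rfloor+1$.

The final window uses Szymanski's randomized rounding [8]. Let $U$ be uniform on $[0,1]$ and independent of $\mathcal F$. Let $q_n\sim q/\log\delta^{-1}$ with $q>0$, and $\log\delta^{-1}\ll r_n\ll\delta^{-1/4}$. Set
$$z^U=\frac{\lfloor r_n(z+q_n)+U\rfloor+1}{r_n},\qquad k(z)=\lfloor\delta^{-\kappa(z^U)}\rfloor,\qquad\hat H=\mathsf H(\hat M,k(\bar H),\bar H).$$

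**Theorem 5.** *Grant Assumption A and (R). Let $\theta_*=\exp(2q/(2H+1)^2)$, and let $\bar w_m$ be the numbers $w_mm^{1/2+H}$, for $j=M$, normalized to have sum $1$. Then, stably in law,*
$$\delta^{-1/(4H+2)}(\hat H-H)\to\frac{\varphi(H)}{\varphi'(H)}\sum_{m=1}^M\bar w_m\left(\frac{Z_t^{\ell_1,m\theta_*}}{V_t^{\ell_1}}-\frac{Z_t^{\ell_2,m\theta_*}}{V_t^{\ell_2}}\right).$$
*Here the $Z$'s are the limits in Theorem 1 for $\kappa=\kappa(H)$, and the limit is independent of $U$.*

This is the mixed normal law stated in [3, Theorem 3.3].

*Proof.* **One step.** By (R) and Cauchy–Schwarz, $\mathcal A_t^{\ell,k}$ is $k^{-1/2-H}$ times the integral of $P_{\ell,k}(\{s/\delta\})$ against a signed measure of total variation $O_{\mathbb P}(1)$. This measure does not depend on $k$.

For $\ell\ge3$, $P_{\ell,k}(z)$ is a shifted Riemann sum of a smooth function. By the Euler–Maclaurin formula, it is a polynomial of degree at most $j-2$ in $1/k$, plus $O(k^{1-j})$, uniformly in $z\in[0,1]$. As in [3], the weights cancel the polynomial.

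Let $H'\to H$ in probability, and let $k$ be as in Theorem 1. The delta method gives
$$
\begin{aligned}
\mathsf H(j,k,H')-H={}&\varepsilon^{1/2}\,\frac{\varphi(H)}{\varphi'(H)}\sum_{m\le j}\bar w_m\left(\frac{Z_t^{n,\ell_1,mk}}{V_t^{\ell_1}}-\frac{Z_t^{n,\ell_2,mk}}{V_t^{\ell_2}}\right)\\
&+o_{\mathbb P}(\varepsilon^{1/2})+O_{\mathbb P}\big(k^{-1/2-H}(k^{1-j}+|H'-H|)\big),
\end{aligned}\tag{14}
$$
where $\bar w$ is formed from the weights of order $j$.

**The pilots.** By (14), $\bar H_0-H=O_{\mathbb P}(\delta^{1/4})$, so $\mathbb P(\hat M=M)\to1$. Note that
$$\tfrac1{4z+2}-z=\kappa(z)(\mu(z)-1), \tag{15}$$
which gives $\kappa_j=1/(2j+2H_j)$. For $1\le j<M$ we have $H\le H_j$. Induction in (14) shows that $\bar H_j-H=O_{\mathbb P}(\delta^{e_j})$, where
$$e_0=\tfrac14,\qquad e_j=\kappa_j(\tfrac12+H)+\min\{(j-1)\kappa_j,\,e_{j-1}\}.$$
The fluctuation term is covered because $e_j\le(1-\kappa_j)/2$. We claim that $e_*=e_{M-1}$ satisfies
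$$e_*\ge(M-1)\kappa_M,\qquad\text{and either }e_*\ge\tfrac14\text{ or }e_*>\kappa(H). \tag{16}$$
We use $H>H_M$, $H_2>.15$, $H_3>.09$, $\kappa_1>.38$, $.23<\kappa_2<.24$ and $\kappa_3>.16$.

- For $M=1$, (16) is clear.
- For $M=2$, $e_1>.247>\kappa_2$. If $H\ge.16$, then $e_1>\frac14$. Otherwise $\kappa(H)<.243<e_1$.
- For $M=3$, $e_1>.22$ and $e_2>\frac13$.
- For $M\ge4$, $e_1>.19$, $e_2>.305$ and $e_3>\frac38$. For $j\ge4$, the bound $e_{j-1}\ge\frac{j-1}{2j}$ implies $e_j\ge(j-\frac12)\kappa_j\ge\frac j{2j+2}$, since $H_j\le\frac14$.

In the last two cases $e_*\ge\frac{M-1}{2M}$, which implies (16).

**The random window.** Conditionally on $\mathcal F$, the event $\bar H^U\ne H^U$ has probability at most $r_n|\bar H-H|$, and $|\bar H^U-H^U|$ has mean $|\bar H-H|$.

If $e_*\ge\frac14$, the first fact gives $k(\bar H)=k(H)$ with probability tending to $1$. If $e_*>\kappa(H)$, the second gives
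$$\delta^{-\kappa(\bar H^U)}-\delta^{-\kappa(H^U)}=O_{\mathbb P}(\delta^{e_*-\kappa(H)}\log\delta^{-1})=o_{\mathbb P}(1).$$
In either case, $|k(\bar H)-k(H)|\le1$ with probability tending to $1$.

Given $U$, the three sequences $k(H)$ and $k(H)\pm1$ are deterministic and equivalent to $\theta_*\delta^{-\kappa(H)}$. Apply (14) to each, with $j=M$ and $H'=\bar H$. By (11), the three leading terms agree up to $o_{\mathbb P}(\varepsilon^{1/2})$ with one expression that does not involve $U$.

The last error in (14) is $O_{\mathbb P}(\delta^{H+(M-1)\kappa(H)}+\delta^{H+e_*})$. By (15) and $\mu(H)<M$, we have $\frac1{4H+2}-H<(M-1)\kappa(H)$. The left side of (15) is decreasing, so also $\frac1{4H+2}-H<(M-1)\kappa_M\le e_*$. The error is therefore $o_{\mathbb P}(\delta^{1/(4H+2)})$, and Theorem 1 finishes the proof. ∎

### 6.2 Condition (R) cannot be dropped

**Proposition 6.** *There is a model satisfying Assumption CLT of [3], with $H=\frac25$ and admissible lags, in which $\delta^{-1/5}(\hat H-H)$ converges in probability to an a.s. nonzero limit. The rate $\delta^{1/(4H+2)}=\delta^{5/18}$ therefore fails.*

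*Proof.* Let $\alpha=\frac15$, $b=\tilde\eta=\hat\eta=0$ and $N_t=\int_0^tg_\alpha(t-s)\,dW_s$. Take $\eta=\sqrt v$ and $\sigma=\sqrt c$, where
$$v_t=1+\int_0^tv_s^{-10}ds+N_t,\qquad c_t=1+\int_0^tc_s^{-10}ds+\int_0^tg_H(t-s)\eta_s\,dW_s .$$
These equations are solved pathwise, one after the other. The singular drifts keep the solutions positive, a known device [5]. Indeed, both noises are locally $\frac16$-Hölder. A descent from $2z$ to $z$ in time $\tau$, staying below $2z$, would force $z+\tau(2z)^{-10}\le C\tau^{1/6}$, with $C$ depending on the path. This is impossible for small $z$. Assumption CLT thus holds, with $H_\eta=\alpha$.

By Taylor's formula and the Hölder continuity of $c$ and $v$,
$$\sigma_s\eta_s-\sigma_{\underline s}\eta_{\underline s}=\frac{\sigma_s}{2\eta_s}(N_s-N_{\underline s})+o(\delta^\alpha)$$
uniformly on $[0,t]$. The tame process $\delta^{-1/2-\alpha}(W_s-W_{\underline s})(N_s-N_{\underline s})$ has mean $G_\alpha(\{s/\delta\})$. Its covariances at distinct times tend to $0$, because those of its Gaussian factors do. After localization, Lemmas 2(b) and 3 give
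$$\mathcal A_t^{\ell,k}=-\rho\,\delta^\alpha\big(\Psi_\ell\,\Xi+o_{\mathbb P}(1)\big),\qquad\Xi=\int_0^1G_\alpha\cdot\int_0^t\frac{c_s}{\eta_s}\,ds>0.$$
Here $\Psi_\ell=\int_0^1\Delta^3G_H(\ell-1-z)\,dz$ is a fixed nonzero multiple of $\nabla_1^4|\ell|^{H+3/2}$.

Take $\ell_1=3$ and $\ell_2=7$. Since $|\mathsf S|<2$, the ratio $\mathbb E(3+\mathsf S)^{p-4}/\mathbb E(7+\mathsf S)^{p-4}$ has a strictly negative logarithmic derivative in $p$. By (13), $\varphi$ is a diffeomorphism and $\Psi_3/\Phi^H_3\ne\Psi_7/\Phi^H_7$.

For $k=\lfloor\delta^{-1/2}\rfloor$ we have $\rho\delta^\alpha\sim\delta^{1/4}$, so Theorem 1 still gives $\bar H_0-H=O_{\mathbb P}(\delta^{1/4})$. With probability tending to $1$, therefore, $\hat M=1$ and $k(\bar H)=k(H)$. For this window $\rho$ has a positive limit, so the bias is of exact order $\delta^{1/5}$ and dominates the fluctuations. Since $\Psi_3/\Phi^H_3\ne\Psi_7/\Phi^H_7$, it does not cancel in the ratio defining $\hat H$. The delta method gives the claim. ∎
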